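# A CONVERGENT S-MATRIX AND LOCAL SOLUTION FIELDS IN RELATIVISTIC YUKAWA THEORY WITH AUXILIARY FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Pauli–Villars Yukawa Lagrangians in 3+1 dimensions on which Danos based his formulation of quantum field theory. The auxiliary masses are fixed, the volume is infinite, and there is no other cutoff. At small coupling the perturbation series for the physical fermion mass and for the elastic two-fermion S-matrix converge. This S-matrix is non-trivial and exactly unitary, and there is no two-fermion bound state. With sufficiently many auxiliary fields the series for all Wightman functions converge as well, in a disk independent of the number and position of the points. The resulting fields act in an indefinite-metric space, are local and Poincaré covariant, and solve the field equations.

## 1. INTRODUCTION

In this paper we sum the perturbation series of a local relativistic Lagrangian in four dimensions. Danos [1] proposed to define quantum field theory by a family of actions containing auxiliary fields with masses of order $1/\lambda$. For $\lambda\ne0$ the connected graphs with external lines are finite. He left the convergence of their sum open (his point (E)) and assumed only semi-convergence. His argument for analyticity in the coupling $g$ controls finitely many orders at a time.

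For the Yukawa action of [1], at fixed $\lambda$ and small $g$, we prove the following.

(a) The series for the Euclidean fermion Green's functions converge in infinite volume.

(b) The propagator has an isolated pole, whose position and residue are convergent series in $g^2$.

(c) The elastic two-fermion S-matrix is a convergent series in $g^2$, uniformly on each closed energy interval from threshold to below the first inelastic threshold.

(d) This S-matrix is unitary on a positive-metric space, and it is not the identity.

(e) The two-fermion channel has no bound-state pole.

The formulation of [1] permits further auxiliary fields. With enough of them, (a)–(e) remain true and we also prove:

(f) The series for all Wightman functions converge at all real times, with one common radius.

(g) The solution fields are local and Poincaré covariant and obey the field equations. Thus locality, which is given up in [1], can be kept.

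The results have three limits.

(A) The radius of convergence depends on $\lambda$, and we say nothing about $\lambda\to0$.

(B) The S-matrix is defined by the Lehmann–Symanzik–Zimmermann (LSZ) prescription, as the mass-shell value of the amputated Green's function. We do not construct asymptotic states or treat inelastic processes.

(C) We claim neither positivity nor temperedness of the Wightman functions. Unstable ghosts are expected to produce complex energies [2,3].

Section 2 defines the model and states the theorems. Section 3 proves Euclidean convergence. The step to the mass shell is made in Section 4, where a maximum principle combines the decay of individual irreducible graphs with the cancellations between them. Sections 5 and 6 treat one and two fermions, and Section 7 treats real time. The determinant bounds are in Appendix A.

Turning to earlier work, convergence of fermionic series with momentum and volume cutoffs goes back to Caianiello [4]. The Euclidean tree and determinant method is due to [5,6,7]; see also [8,9]. Section 3 applies that method. Decay of Bethe–Salpeter kernels and two-particle unitarity were established in two dimensions by Spencer, Zirilli, Iagolnitzer and Magnen [10,11,12]. Section 4 is a one-parameter variant of Spencer's use of analytic decoupling parameters, and Section 6 follows the scheme of [11,12].

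In real time, convergent constructions are known for the two-dimensional sine-Gordon model [13,14]. Pinamonti [15] obtains convergence in any dimension, with a regularization that breaks Lorentz invariance and an interaction restricted in space or time. Our time path and its cancellations come from [16,17]; causality is used to construct perturbative states in [18]. Local indefinite-metric fields with non-trivial scattering in four dimensions were built from non-Gaussian noise in [19,20], without a Lagrangian perturbation series. For higher-derivative fermions, unitarity has recently been examined at tree level [21]. We know of no earlier proof of (c), (d) or (f) for an interacting local Lagrangian in 3+1 dimensions.

## 2. THE YUKAWA MODEL

We use Euclidean coordinates $x=(x_0,\mathbf x)$, Hermitian Dirac matrices, $\Gamma=i\gamma_5$, and $\hat F(p)=\int e^{-ipx}F(x)\,d^4x$. The letter $c$ denotes constants that may change from line to line.

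Take $N\ge3$ Dirac fields $\psi_j$ with masses $0<m=m_1<\dots<m_N$, and $N'\ge1$ pseudoscalar fields with masses $0<M=M_1<\dots<M_{N'}$. Put

$$P(z)=(z+m)\prod_{j\ge2}\frac{z+m_j}{m_j-m},\qquad Q(s)=(s+M^2)\prod_{l\ge2}\frac{s+M_l^2}{M_l^2-M^2}.\tag{2.1}$$

In the partial fractions $1/P=\sum_j Z_j/(z+m_j)$ we have $Z_1=1$ and

$$\sum_jZ_jm_j^{\,i}=0,\qquad 0\le i\le N-2.\tag{2.2}$$

Give $\psi_j$ the metric $\operatorname{sign}Z_j$ and set $\Psi=\sum_j|Z_j|^{1/2}\psi_j$. Form the boson field $\Phi$ from $Q$ in the same way. The interaction is $gJ\Phi$ with $J={:}\bar\Psi\Gamma\Psi{:}$. The graphs have vertices $g\Gamma$, no line from a vertex to itself, and propagators

$$\hat S(p)=1/P(i\gamma p),\qquad \hat D(p)=1/Q(p^2).\tag{2.3}$$

The case $N=3$, $N'=1$ is exactly the model of [1, Eqs. (2.1)–(2.13)]. We assume $m_2\ge3m$, which holds for small $\lambda$, and write

$$u=g^2,\qquad \mu=\min(m+M,\,3m).$$

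The first inelastic threshold for two fermions is $m+\mu$.

We have $S=\sum_j Z_j(-\gamma\partial+m_j)\Delta_{m_j}$, where $\Delta_m$ is the scalar propagator. It decays like $e^{-m\sqrt\varsigma}$ for large $\varsigma=x^2$ and has the form

$$\Delta_m=\frac1{4\pi^2\varsigma}+m^2a(m^2\varsigma)\log\varsigma+b_m(\varsigma),\tag{2.4}$$

with $a$ and $b_m$ entire. By (2.2) the poles cancel in $S$. Hence for any $\theta'<1$ and any multi-index $|\nu|\le3$,

$$|\partial^\nu S(x)|\le c|x|^{-1-|\nu|}e^{-\theta'm|x|},\qquad |D(x)|\le c|x|^{-2}e^{-\theta'M|x|}.\tag{2.5}$$

Let $G=\langle\Psi\bar\Psi\rangle$ be the full propagator, and let $\Pi$ exchange two fermions. Define $T$ by

$$\langle\Psi(x_1)\Psi(x_2)\bar\Psi(y_2)\bar\Psi(y_1)\rangle=(G\otimes G)(1-\Pi)+(G\otimes G)\,T\,(G\otimes G).$$

Use the variables $X=\frac12(x_1+x_2-y_1-y_2)$, $r=x_1-x_2$ and $r'=y_1-y_2$. For imaginary center-of-mass energy $E$ put

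$$T_E(dr,dr')=\int_X e^{EX_0}\,T(dX,dr,dr').\tag{2.6}$$

Let $m_g$ and $Z$ be the physical mass and residue, which are constructed below. Put

$$\omega=(m_g^2+\mathbf q^2)^{1/2},\qquad \Lambda(\mathbf q)=\frac{\omega\gamma_0-i\boldsymbol\gamma\mathbf q+m_g}{2\omega}.$$

Let the two columns of $\varepsilon$ be an orthonormal basis of the space $\gamma_0=1$. The Dirac spinors are

$$v=\sqrt{\tfrac{2\omega}{\omega+m_g}}\,\Lambda\varepsilon,\qquad \bar v=\sqrt{\tfrac{2\omega}{\omega+m_g}}\,\varepsilon^\dagger\Lambda .$$

They are holomorphic in $m_g$ and satisfy $v\bar v=\Lambda$. For real $m_g$, $\bar v=v^\dagger\gamma_0$. For $k\ge0$ and a unit vector $\mathbf n$ let

$$e_{\mathbf n}(r)=e^{ik\mathbf n\mathbf r}\,v(k\mathbf n)\otimes v(-k\mathbf n),\qquad \bar e_{\mathbf n}(r)=e^{-ik\mathbf n\mathbf r}\,\bar v(k\mathbf n)\otimes\bar v(-k\mathbf n).$$

With $E=2(m_g^2+k^2)^{1/2}$, the LSZ prescription reads

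$$t(\mathbf n,\mathbf n')=Z^2\!\int\bar e_{\mathbf n}(r)\,T_{E+i0}(dr,dr')\,e_{\mathbf n'}(r'),\qquad \mathcal S_k=1+\frac{ikE}{32\pi^2}\,t.\tag{2.7}$$

The operator $\mathcal S_k$ acts on the exchange-antisymmetric part of $L^2(S^2;\mathbb C^2\otimes\mathbb C^2)$. Its perturbation series is its expansion in $u$ at fixed $k$, so that the external lines stay on the physical mass shell.

**Theorem 1.** *Let $k_1>0$ and $\theta<1$ satisfy $\theta\mu>m$ and $2(m^2+k_1^2)^{1/2}<\theta(m+\mu)$. There is $u_0>0$ such that for $|u|<u_0$:*

*(i) The series for the connected Euclidean Green's functions of $\Psi$ converge.*

*(ii) For real $\mathbf p$ and $|\mathrm{Im}\,p_0|\le\theta\mu$, $\hat G(p)$ equals $Z/(i\gamma p+m_g)$ plus a function holomorphic in $p_0$. The functions $m_g=m+O(u)$ and $Z=1+O(u)$ are holomorphic in $u$ and real for real $u$.*

*(iii) For real $u$, $T_E$ continues holomorphically to the region $0<\mathrm{Re}\,E<\theta(m+\mu)$, $|\mathrm{Im}\,E|<m$, cut along $E\ge2m_g$. It has continuous boundary values on the cut.*

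*(iv) The perturbation series of $\mathcal S_k$ converges to it in norm, uniformly for $0\le k\le k_1$. For real $u$, $\mathcal S_k$ is unitary. For each $k>0$ it differs from $1$ when $u\ne0$ is small enough.*

**Theorem 2.** *Let $N\ge12$ and $N'\ge3$. There is $g_0>0$ with the following property. For every $n$ and all $F_i\in\{\Psi,\bar\Psi,\Phi\}$, continue the series for $\langle F_1(x_1)\cdots F_n(x_n)\rangle$ term by term to $x_i=(\tau_i,\mathbf x_i)$ with*

$$\mathrm{Re}\,\tau_1\ge\dots\ge\mathrm{Re}\,\tau_n.\tag{2.8}$$

*This series converges locally uniformly for $|g|<g_0$. The sum is continuous, and holomorphic in the $\tau_i$ in the interior. For real $g$ and real times $t_i$, with $\tau_i=it_i$, it defines Hermitian, local, Poincaré covariant Wightman functions, in which*

$$P(\gamma\partial)\Psi=g\,\Gamma\Psi\Phi,\qquad Q(-\partial^2)\Phi=g\,\bar\Psi\Gamma\Psi.\tag{2.9}$$

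In the proofs we decrease $u_0$ finitely many times without comment.

We shall use one symmetry of the graphs. Let $\tilde x=(-x_0,\mathbf x)$. Then $\gamma_0S(\tilde y-\tilde x)^\dagger\gamma_0=S(x-y)$ and $\gamma_0\Gamma^\dagger\gamma_0=\Gamma$, and $D$ is real. Reversing the fermion arrows permutes the graphs of each order. So for real $u$ the self-energy $\Sigma$ and the kernel $T_E$ satisfy

$$\Sigma(x)=\gamma_0\Sigma(x_0,-\mathbf x)^\dagger\gamma_0,\qquad T_{\bar E}(r,r')=\gamma_0^{\otimes2}\,T_E(\tilde r',\tilde r)^\dagger\,\gamma_0^{\otimes2}.\tag{2.10}$$

## 3. CONVERGENCE IN THE EUCLIDEAN REGION

For use in Section 4 we deform the lines. Let $[t]$ be the integer part of $t$, and let $d(x,y)=|[x_0]-[y_0]|$. For $0\le\mathrm{Re}\,\zeta\le\theta$ put

$$S^\zeta(x,y)=e^{\zeta m\,d(x,y)}S(x-y),\qquad D^\zeta(x,y)=e^{\zeta M\,d(x,y)}D(x-y).\tag{3.1}$$

By (2.5) these lines still decay exponentially. All estimates in this Section are uniform in $\zeta$ and hold for any fixed $\theta<1$. We omit the superscript.

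A kernel $F$ is a matrix-valued measure in its arguments. Let $|F|$ be its total variation, summed over spinor indices. Let $\|F\|$ be the least number such that every one-point marginal of $|F|$ is at most $\|F\|$ times Lebesgue measure. For a polynomial $\mathcal V$ in the Grassmann fields, with kernels $F_l$ of even degree $l\ge2$, put

$$\|\mathcal V\|_h=\sum_l h^l\|F_l\|.$$

Field-independent terms are always dropped. For a power series in $u$, each norm means the sum of the norms of the terms, weighted by $|u|^n$.

Call a propagator $C$ of *type* $(\alpha,\beta)$ if two conditions hold. First, the integral of $\max_{ab}|C_{ab}(x,y)|$ over either argument is at most $\alpha$. Second, its entries are scalar products of Hilbert-space vectors of norm at most $\beta$, one for the row and one for the column. For the Gaussian expectation and the $p$-fold truncated expectation, $p\ge2$, Appendix A gives

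$$\|\langle\mathcal V\rangle\|_h\le\|\mathcal V\|_{h+\beta},\qquad \frac1{p!}\|\langle\mathcal V;\dots;\mathcal V\rangle\|_h\le\Big(\frac{\alpha}{\beta^2}\Big)^{p-1}\|\mathcal V\|_{h+3\beta}^p.\tag{3.2}$$

Contracting the boson lines leaves the interaction

$$V=\frac u2\iint J(x)D(x,y)J(y),\qquad \|V\|_h\le c|u|h^4.\tag{3.3}$$

Choose a smooth dyadic partition of unity $1=\sum_{j\ge0}\chi_j$ on $\mathbb R^4\setminus\{0\}$. Here $\chi_0$ is supported in $|x|\ge1$, and $\chi_j$ in $2^{-j}\le|x|\le2^{2-j}$ for $j\ge1$. Put $S_j(x,y)=\chi_j(x-y)S(x,y)$. These kernels vanish at $x=y$, which takes care of normal ordering.

For fixed $y$, the deformation factor in (3.1) is constant in $x$ on each half-open dyadic cube of side $2^{-j}$. After such a cube is rescaled to unit size, (2.5) bounds the $C^3$ norm of $S_j(\cdot,y)$ on it by $c2^j$. For $j\ge1$ only boundedly many cubes contribute, and for $j=0$ the norms decay exponentially. The cube lemma of Appendix A now shows that $S_j$ has type

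$$\alpha_j=c\,2^{-3j},\qquad \beta_j=c\,2^{j/2}.\tag{3.4}$$

Keep the scales $j\le j_*$ and integrate them in turn:

$$V_{j_*}=V,\qquad V_{j-1}=\sum_{p\ge1}\frac1{p!}\langle V_j;\dots;V_j\rangle_{S_j}.$$

Put $h_j=H2^{j/2}$, with $H$ so large that $h_{j-1}+3\beta_j\le\frac45h_j$.

The first-order part of $V_j$ is $V$ plus a quadratic exchange term. The latter is bounded because $|D||S|$ is integrable. Hence the first-order part has $h_j$-norm at most $c|u|4^j$. Let $\nu_j$ be the $h_j$-norm of the remainder. Every term has at least two fields, so (3.2) and (3.4) give

$$\nu_{j-1}\le\tfrac{16}{25}\nu_j+\sum_{p\ge2}(c\,16^{-j})^{p-1}\,(c|u|4^j+\nu_j)^p,\qquad \nu_{j_*}=0.\tag{3.5}$$

If $\nu_j\le|u|$ and $u$ is small, the sum is at most $c|u|^2$, uniformly in $j$. Then $\nu_{j-1}\le|u|$. By induction,

$$\|V_{-1}\|_{h_{-1}}\le c|u|\quad\text{for }|u|\le u_0,$$

uniformly in $j_*$. The kernels of $V_{-1}$ are, up to signs and factorials, the sums $W_l$ of connected graphs with $l$ external fermion lines removed.

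We now let $j_*\to\infty$. By the position-space form of Weinberg's theorem [22], a connected graph with exponentially decaying lines converges absolutely, with one vertex fixed, under the following condition. In each subgraph with $w\ge2$ vertices, the total degree of singularity of the lines must be less than $4(w-1)$.

Here there are at most $w$ fermion lines, of degree 1, and at most $w/2$ boson lines, of degree 2. The total is at most $2w$, which suffices for $w\ge3$. For $w=2$ equality occurs only in the two-vertex vacuum graph, which is not part of any connected graph with external lines. Dominated convergence in each order therefore gives

$$\|W_l\|\le c_l|u|,\qquad |u|\le u_0.\tag{3.6}$$

This proves Theorem 1(i).

The self-energy $\Sigma$ consists of the graphs of $W_2$ whose legs cannot be separated by cutting one fermion line. The kernel $T$ consists of the graphs of $W_4$ without self-energy insertions on the legs. The Bethe–Salpeter kernel $K$ consists of the graphs of $T$ in which $x_1,x_2$ cannot be separated from $y_1,y_2$ by cutting two fermion lines. The usual identities hold graph by graph, hence also for deformed lines:

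$$\begin{gathered}G=S+SW_2S,\qquad \Sigma=W_2(1+SW_2)^{-1},\\ T=(1-\Sigma S)^{\otimes2}\,W_4\,(1-S\Sigma)^{\otimes2},\qquad T=K+\tfrac12K(G\otimes G)T.\end{gathered}\tag{3.7}$$

Since $S$ is integrable in either argument, Neumann series give $\|\Sigma\|,\|T\|\le c|u|$.

By (2.5), $S$ is also square integrable in either argument, uniformly in the other. By Minkowski's inequality, so is $G$. Using $|G_1||G_2|\le\frac12(|G_1|^2+|G_2|^2)$ for the two intermediate lines, we obtain for four-point kernels

$$\|F(G\otimes G)F'\|\le c\|F\|\|F'\|.$$

The last equation of (3.7) can thus be solved for $K$ by a Neumann series. For the coefficients of $u^n$ this yields

$$\|\Sigma_n^\zeta\|+\|K_n^\zeta\|\le c\,u_0^{1-n},\qquad 0\le\mathrm{Re}\,\zeta\le\theta.\tag{3.8}$$

## 4. DECAY OF THE IRREDUCIBLE KERNELS

An irreducible graph decays rapidly because several lines cross every time slice. Estimating the graphs separately, however, would destroy the cancellations behind (3.8). We show that both properties can be used together.

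Assign mass $m_\ell=m$ to a fermion line $\ell$ and $m_\ell=M$ to a boson line. The mass of a cut is the total mass of the lines joining a set of vertices to its complement.

Consider a graph of $K$ and a set containing $n_x$ of the points $x_1,x_2$ and $n_y$ of the points $y_1,y_2$. The number of fermion lines cut is at least $|n_x-n_y|$ and has the same parity. There are three cases in which the legs are separated.

1. If $|n_x-n_y|=1$, the cut is not a single fermion line, since the legs carry no insertions. Its mass is at least $\min(m+M,3m)=\mu$.
2. If $|n_x-n_y|=2$, the cut does not consist of just two fermion lines, by the definition of $K$. Its mass is at least $\min(2m+M,4m)=m+\mu$.
3. If $n_x=n_y=1$, the cut is not empty, since the graph is connected. Its mass is at least $\min(M,2m)=\mu-m$.

In every case the mass is at least

$$\tfrac12(m+\mu)|n_x-n_y|+\tfrac12(\mu-m)(\delta_{n_x,1}+\delta_{n_y,1}).$$

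Apply this to the set of vertices whose time has integer part greater than $s$, and integrate over $s$. We get

$$L:=\sum_\ell m_\ell\,d(\ell)\ \ge\ \rho_*,\tag{4.1}$$

where $d(\ell)$ is $d$ evaluated at the ends of $\ell$, and $\rho_*$ is

$$\rho=(m+\mu)|X_0|+\tfrac12(\mu-m)(|r_0|+|r_0'|)$$

with the four external times replaced by their integer parts. Note that $|\rho-\rho_*|\le c$.

Let $f$ be a measurable function of the external points and indices. Suppose that it vanishes unless $x_1\in[0,1)^4$, and that $|f|\le e^{\theta\rho_*}$. With $I$ the undeformed Feynman integrand, define

$$\mathcal F(\zeta)=\sum_{\text{graphs of }K_n}\int f\,e^{\zeta(L-\rho_*)}\,I.\tag{4.2}$$

The sum is finite. By (4.1), each integrand is bounded by $e^{\theta L}|I|$ throughout $\mathrm{Re}\,\zeta\le\theta$, and this bound is integrable by Section 3. So $\mathcal F$ is bounded and continuous in that half-plane, and holomorphic in its interior.

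On the line $\mathrm{Re}\,\zeta=\theta$, $\mathcal F(\zeta)$ is $K_n^\zeta$ applied to $fe^{-\zeta\rho_*}$, a function bounded by 1. Thus $|\mathcal F|\le c\,u_0^{1-n}$ there, by (3.8). The Phragmén–Lindelöf principle gives the same bound at $\zeta=0$, where $\mathcal F(0)=K_n(f)$.

Take the supremum over $f$, use translation invariance, and sum over $n$ in a smaller disk. The result is

$$\int e^{\theta\rho}\,|K|(dX,dr,dr')\le c|u|.\tag{4.3}$$

For $\Sigma$, every cut separating the two legs has mass at least $\mu$. The same proof, run with some $\theta'\in(\theta,1)$, gives

$$\int e^{\theta'\mu|x_0|}\,|\Sigma|(dx)\le c|u|.\tag{4.4}$$

From now on all lines are undeformed.

## 5. SINGLE PARTICLES

Let $\sigma(z)$ be the value of $\int e^{-zx_0}\Sigma(dx)$ on the space $\gamma_0=1$. It is a scalar by rotation invariance. Rotation and parity invariance also give $\hat\Sigma(p)=\sigma(i\gamma p)$ for real $p$. Hence

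$$\hat G(p)=F(i\gamma p),\qquad F(z)=\frac1{P(z)-\sigma(z)}.\tag{5.1}$$

By (4.4), $\sigma$ is holomorphic in $z$ and $u$ and bounded by $c|u|$ for $|\mathrm{Re}\,z|\le\theta'\mu$. In this strip $P$ has only the simple zero $-m$, with $P'(-m)=1$. It is bounded away from zero on the boundary and grows at infinity.

By Rouché's theorem, $P-\sigma$ has exactly one zero $-m_g$ in the strip, and it is simple. Thus $m_g=m+O(u)$ and the residue $Z=1+O(u)$ of $F$ are holomorphic in $u$. For real $u$, (2.10) makes $\sigma$ real on the real axis. So $m_g$ and $Z$ are real, and $Z>0$.

For complex $p_0$ and real $\mathbf p$, let $z^2=-p^2$. Then

$$2(\mathrm{Re}\,z)^2=|p^2|-\mathrm{Re}\,p^2\le2(\mathrm{Im}\,p_0)^2.$$

The expression

$$F(i\gamma p)=\frac{F(z)+F(-z)}2+i\gamma p\,\frac{F(z)-F(-z)}{2z}$$

depends on $z$ only through $z^2$. It therefore continues $\hat G$ to $|\mathrm{Im}\,p_0|\le\theta\mu$. This proves Theorem 1(ii), and shows that $\hat G=O(|p|^{-3})$ at infinity in that strip.

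We next separate the one-particle part of $G$. Let $\chi(\mathbf q)$ be smooth, radial, compactly supported, and equal to 1 for $|\mathbf q|\le2\mu$. Write $G=A+B$ with

$$A(x)=1_{x_0>0}\,Z\int\frac{d^3q}{(2\pi)^3}\,\chi(\mathbf q)\Lambda(\mathbf q)\,e^{i\mathbf q\mathbf x-\omega x_0}.\tag{5.2}$$

For small $u$ we have $\mathrm{Re}\,\omega\ge\mathrm{Re}\,m_g\ge\frac12(1+\theta)m$.

The transform $\hat A=Z\chi\Lambda/(ip_0+\omega)$ has the same pole as $\hat G$ at $p_0=i\omega$ wherever $\chi=1$. Where $\chi\ne1$, that pole lies above the strip. So $\hat B$ is holomorphic for $0\le\mathrm{Im}\,p_0\le\theta\mu$. It is uniformly square integrable over $\mathbb R^4$ at each fixed $\mathrm{Im}\,p_0$ in this range. Shifting the contour and using Plancherel's theorem gives

$$\|e^{ax_0}A\|_{L^2}\le c\quad(0\le a\le\theta m),\qquad \|e^{ax_0}B\|_{L^2}\le c\quad(0\le a\le\theta\mu).\tag{5.3}$$

Both functions are holomorphic in $u$ in these norms.

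## 6. THE TWO-FERMION SYSTEM AND THE S-MATRIX

Let $0\le\mathrm{Re}\,E\le\theta(m+\mu)$ and $|\mathrm{Im}\,E|\le m$. Put $w(r)=e^{\theta(\mu-m)|r_0|/2}$, and define $K_E$ as in (2.6). By (4.3),

$$\int w(r)w(r')\,|K_E|(dr,dr')\le c|u|.\tag{6.1}$$

For imaginary $E$, the Bethe–Salpeter equation (3.7) becomes $T_E=K_E+\frac12K_ER_ET_E$. Here $R_E$ has the kernel $R_E(r-r')$, with

$$R_E(r)=\int d^4X\,e^{EX_0}\,G(X+\tfrac r2)\otimes G(X-\tfrac r2).\tag{6.2}$$

We show that $R_E$ continues up to the cut and obeys $|R_E(r)|\le c\,w(r)$.

Consider first the terms of (6.2) containing a factor $B$. Write $\mathrm{Re}\,E=a_1+a_2$ with $a_1=\min(\theta m,\frac12\mathrm{Re}\,E)$. Then $a_2\le\theta\mu$ and $0\le a_2-a_1\le\theta(\mu-m)$. Put the weight $a_2$ on a factor $B$ and the weight $a_1$ on the other factor. Schwarz's inequality and (5.3) bound the term by

$$c\,e^{(a_2-a_1)|r_0|/2}\le c\,w(r).$$

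These terms are holomorphic in $E$ and $u$ and have no cut.

For $\mathrm{Re}\,E<2\,\mathrm{Re}\,m_g$, the term $A\otimes A$ can be integrated explicitly over $X$. It equals

$$Z^2\int\frac{d^3q}{(2\pi)^3}\,e^{i\mathbf q\mathbf r}\,\chi^2\,\Lambda(\mathbf q)\otimes\Lambda(-\mathbf q)\,\frac{2\omega+E}{4}\,\frac{e^{(E/2-\omega)|r_0|}}{\mathbf q^2-\kappa^2},\tag{6.3}$$

where $\kappa^2=E^2/4-m_g^2$ and $\mathrm{Im}\,\kappa>0$.

Let $\varphi(r_0,\mathbf r)$ be the same integral without the denominator $\mathbf q^2-\kappa^2$. Its integrand is smooth and compactly supported, and

$$\mathrm{Re}\,(E/2-\omega)\le\tfrac12\theta(\mu-m)-\tfrac12(1-\theta)m.$$

The last term absorbs the powers of $|r_0|$ produced by integration by parts. Hence $|\varphi|\le c\,w(r)(1+|\mathbf r|)^{-4}$. Now (6.3) equals

$$\int d^3y\,\frac{e^{i\kappa|\mathbf r-\mathbf y|}}{4\pi|\mathbf r-\mathbf y|}\,\varphi(r_0,\mathbf y).\tag{6.4}$$

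We regard $\kappa$ in (6.4) as an independent variable with $\mathrm{Im}\,\kappa\ge0$. The integral is bounded by $c\,w(r)$, also at $\kappa=0$. It is continuous in $(E,\kappa,u)$, and holomorphic in each variable in the interior of its range.

Denote the sum of all four terms by $R(E,\kappa,u)$. Since $w(r-r')\le w(r)w(r')$, the series

$$T(E,\kappa,u)=\sum_{l\ge0}K_E\big(\tfrac12R(E,\kappa,u)K_E\big)^l\tag{6.5}$$

converges uniformly in the norm (6.1) for small $u$. It inherits these continuity and holomorphy properties.

For real $u$ put $\kappa=i(m_g^2-E^2/4)^{1/2}$, with the principal root. Then (6.5) agrees with $T_E$ on the imaginary axis and is holomorphic off the cut. Its boundary values $T_\pm=T_{E\pm i0}$ correspond to $\kappa=\pm k$. This proves Theorem 1(iii). In particular there is no pole below $2m_g$.

For complex $u$, keep $\kappa=k\in[0,k_1]$ fixed and put $E=2(m_g^2+k^2)^{1/2}$. This energy is holomorphic in $u$ and stays in the allowed region. Inserting (6.5) into (2.7) gives a function that is holomorphic and bounded for $|u|<u_0$, uniformly in $k,\mathbf n,\mathbf n'$. Cauchy's estimates prove the convergence in Theorem 1(iv).

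We turn to unitarity, with $u$ real. Only (6.3) has a jump across the cut. Using

$$\frac1{\mathbf q^2-k^2-i0}-\frac1{\mathbf q^2-k^2+i0}=2\pi i\,\delta(\mathbf q^2-k^2),$$

together with $k<\mu$ and $\Lambda=v\bar v$, we find

$$(R_+-R_-)(r-r')=iZ^2\frac{kE}{16\pi^2}\int_{S^2}d\mathbf n\;e_{\mathbf n}(r)\,\bar e_{\mathbf n}(r').\tag{6.6}$$

The series (6.5) obeys the resolvent identities

$$T_+-T_-=\tfrac12T_-(R_+-R_-)T_+=\tfrac12T_+(R_+-R_-)T_-.$$

Equation (2.10) extends from imaginary $E$ by analytic continuation, and $e_{\mathbf n}$ does not depend on $r_0$. So replacing $T_+$ by $T_-$ in (2.7) turns $t$ into $t^\dagger$. Therefore

$$t-t^\dagger=\frac{ikE}{32\pi^2}\,t^\dagger t=\frac{ikE}{32\pi^2}\,t\,t^\dagger.\tag{6.7}$$

This says that $\mathcal S_k^\dagger\mathcal S_k=\mathcal S_k\mathcal S_k^\dagger=1$.

Finally, the term of order $u$ in $t$ is one-boson exchange. It is a non-zero multiple of

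$$\hat D(0,\mathbf q)\,(\boldsymbol\sigma\mathbf q)\otimes(\boldsymbol\sigma\mathbf q),\qquad \mathbf q=k(\mathbf n-\mathbf n'),$$

minus the term with the two fermions exchanged; here $\boldsymbol\sigma$ denotes the Pauli matrices. At $\mathbf n'=-\mathbf n$ the exchanged term vanishes and the direct term does not. Hence $\mathcal S_k\ne1$ for $k>0$ and small $u\ne0$. Theorem 1 is proved.

## 7. THE SOLUTION FIELDS

Now let $N\ge12$ and $N'\ge3$, and put $\varsigma=\tau^2+\mathbf x^2$ with complex $\tau$. By (2.2), (2.4) and the analogue of (2.2) for $Q$,

$$S=f_1\,\varsigma^4\log\varsigma+f_2,\qquad D=f_3\,\varsigma\log\varsigma+f_4,\tag{7.1}$$

where the $f_i$ are entire in $(\tau,\mathbf x)$.

Let $S^\pm$ and $D^\pm$ be the continuations to $\pm\mathrm{Re}\,\tau\ge0$. Up to the boundary, $S^\pm$ is $C^3$ and $D^\pm$ is continuous. At $\mathrm{Re}\,\tau=0$ the two continuations agree if $|\mathrm{Im}\,\tau|\le|\mathbf x|$.

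Since $(\mathrm{Re}\sqrt\varsigma)^2\ge\mathrm{Re}\,\varsigma$, these functions decay exponentially in $(\mathrm{Re}\,\tau,\mathbf x)$ when $\mathrm{Im}\,\tau$ is bounded. So do the first three derivatives of $S^\pm$. Normal ordering is immaterial here, because $\operatorname{tr}\Gamma S(0)=0$.

**Continuation of the graphs.** Given points satisfying (2.8), take a Lipschitz path $\tau(s)$ with the following properties:

- $\mathrm{Re}\,\tau(s)$ is non-decreasing;
- $\tau(n+1-i)=\tau_i$;
- $\tau(s)-s$ is constant near each of $s=\pm\infty$.

Integrate the vertices over this path and over $\mathbb R^3$, with measure $d\tau\,d^3x$. Give a fermion line the value $S^+(x-y)$ if $x$ follows $y$ on the path, and $S^-(x-y)$ otherwise. Treat boson lines likewise. Keep the graphs in which every component contains an external point. All these integrals converge absolutely.

They do not depend on the path. To see this, fix the order of all points along the path, and shift each time by $\epsilon$ times its rank. The integrand is then holomorphic along the linear homotopy between any two admissible paths. Apply Stokes' theorem. On each lateral face, either two integration times coincide or one is constant, so the holomorphic form of top degree vanishes there. Infinity does not contribute, by exponential decay. Then let $\epsilon\to0$.

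For the polygonal path through the $\tau_i$, the function $\tau(s)$ is affine in the $\tau_i$. Each graph is therefore continuous on (2.8) and holomorphic in its interior. For real $\tau_i$ it is the Euclidean graph. So this is the continuation in Theorem 2.

**Causal cancellation.** Choose instead the path that runs along the real axis and, at each $\mathrm{Re}\,\tau_i$, makes a vertical excursion to $\tau_i$ and back. Excursions with the same base point are made successively. Write $t_i=\mathrm{Im}\,\tau_i$. On both branches of the $i$th excursion, let $\mathcal C_i$ be the compact cone of points $(\mathrm{Re}\,\tau_i+it,\mathbf y)$ with

$$|\mathbf y-\mathbf x_i|\le|t_i-t|.$$

Configurations with a vertex on this excursion outside $\mathcal C_i$ cancel in pairs. Among such vertices take the one with the largest $|t|$, and move it to the other branch. Its order changes only relative to points of the same excursion with larger $|t|$. These lie in $\mathcal C_i$, so they are spacelike to it by the triangle inequality. No line changes, while $d\tau$ changes sign.

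We may thus restrict all vertices to the axis and to $\mathcal C=\bigcup_i\mathcal C_i$. We count the external points as points of $\mathcal C$.

With this restriction, consider the part of a connected vacuum graph in which some vertex lies in $\mathcal C$. It converges absolutely and equals zero. Indeed, on the first occupied excursion we can move the vertex with the largest $|t|$ to the other branch, and again only the sign changes.

**Convergence.** Contract the boson lines. This gives the interaction $V+V'$, where $V$ is (3.3) with both points on the axis, and $V'$ has at least one point in $\mathcal C$. Each external boson either pairs with another or gives an insertion $g\int D(x_i,y)J(y)$. The coefficients of $V'$ and of these insertions are measures of finite total variation, since $\mathcal C$ is compact.

Let $O$ be the product of the external fermion fields and the insertions. The correlation function is a finite linear combination of series

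$$\sum_{q\ge0}\frac1{q!}\sum_{p\ge0}\frac1{p!}\big\langle\,O\,V'^{\,q};\underbrace{V;\dots;V}_{p}\big\rangle,\tag{7.2}$$

in which $OV'^{\,q}$ counts as a single vertex. This expression also includes vacuum components containing $V'$. They exponentiate to the factor 1 by the preceding paragraph.

We need a scalar-product representation of the fermion line in which the vectors at axis points are bounded independently of the external points. Split the line into three blocks.

1. *Both points on the axis.* This is the Euclidean $S$. The cube lemma with unit cubes gives vectors of a fixed norm at most $\beta_0$.
2. *First point in $\mathcal C$.* Enclose each branch of each cone in a box. On each box the line is $C^3$ in its first argument, uniformly in the second. This holds also when both points are on the same branch, because $\varsigma^4\log\varsigma$ is $C^3$ for either choice of boundary value. Apply the cube lemma, and rescale so that all column vectors have norm at most 1.
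3. *First point on the axis, second in $\mathcal C$.* Use the transposed construction, rescaled so that the row vectors have norm at most 1.

In the direct sum, axis points have vectors of norm at most $\beta=(\beta_0^2+1)^{1/2}$. Points of $\mathcal C$ have vectors of norm at most some $\beta'$. Let $\alpha$ bound the integral of the line over the axis when its other end is on the axis. Let $\alpha'\ge\alpha$ bound it for any position of the other end, and take $\beta'\ge\beta$.

The numbers $\alpha',\beta'$ depend on $n$ and on a bound for the $|t_i|$. The numbers $\alpha,\beta$ do not. For a monomial $O'$ of degree $l$, the rooted estimate of Appendix A gives

$$\frac1{p!}\,|\langle O';V;\dots;V\rangle|\le\Big(\frac{\alpha\|V\|_{3\beta}}{\beta^2}\Big)^p\Big(\beta'+\frac{2\beta\alpha'}{\alpha}\Big)^{l}.\tag{7.3}$$

Choose $g_0$ so that the first bracket is at most $\frac12$ for $|g|<g_0$. This choice involves only the Euclidean propagators. In (7.2) the degree $l$ is at most $2n+4q$. Hence (7.2) is majorized by

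$$c\sum_{p,q}2^{-p}\,\frac{c^q}{q!}<\infty,$$

with $c$ locally uniform in the external points. This proves the convergence, continuity and holomorphy in Theorem 2.

**Properties of the sum.** It now suffices to check each property order by order.

*Covariance.* Translation invariance follows by shifting the path, and invariance under spatial rotations is manifest. Invariance under rotations in the $(0,j)$ plane is a first-order differential identity at strictly ordered real $\tau_i$. After smearing in the $\mathbf x_i$ it is holomorphic in the $\tau_i$, so it holds throughout (2.8). At $\tau_i=it_i$ it is boost invariance, as in [23].

*Locality.* If $\tau_i=\tau_{i+1}$, use the polygonal path, which is constant between these two points. Interchanging them affects only a line joining them directly, and at equal times $S^+=S^-$ and $D^+=D^-$. So only the fermionic sign results. Lorentz covariance extends this to all spacelike separations.

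*Hermiticity.* At real $\tau_i$, the symmetry leading to (2.10) says that complex conjugation reverses the order of the fields, takes their adjoints, and reflects the times. Here $\Phi^\dagger=\Phi$ and $\Psi^\dagger=\bar\Psi\gamma_0$. Analytic continuation gives this identity with $\tau_i\to-\bar\tau_i$, which fixes the points $it_i$.

*Field equations.* At distinct Euclidean times, (2.9) follows by applying $P(\gamma\partial)S=\delta$ and $Q(-\partial^2)D=\delta$ to an external line. The products on the right are defined by setting arguments equal in continuous functions. Both sides continue analytically to real time.

This proves Theorem 2.

The usual algebraic reconstruction, with compactly supported test functions, now gives a space with a non-degenerate Hermitian form. It carries a representation of the covering group of the Poincaré group, an invariant cyclic vacuum, and local fields $\Psi,\bar\Psi,\Phi$. These fields are not Gaussian for small $g\ne0$, since the connected function $\langle\Psi\bar\Psi\Phi\rangle$ has a non-zero term of order $g$.

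## 8. SUMMARY

For the Yukawa action of [1], at fixed $\lambda$ and small coupling, convergence replaces the assumption of semi-convergence for the physical mass and the elastic two-fermion S-matrix. The auxiliary fields do not spoil unitarity in the elastic region, and two fermions do not bind. With more auxiliary fields the whole hierarchy of Wightman functions is a convergent series at all times, and it defines local interacting fields in 3+1 dimensions. The construction uses neither reflection positivity nor an interaction picture. Higher energies, the growth of the Wightman functions at large times, and the limit $\lambda\to0$ remain open.

## APPENDIX A

**The cube lemma.** Suppose the first argument of $C(x,y)$ ranges over countably many boxes $\Delta$, each an affine image of the unit cube in $\mathbb R^4$. Suppose that, after pulling back to that cube,

$$\sum_\Delta\|C(\cdot,y)\|^2_{C^3(\Delta)}\le b^2\qquad\text{for all }y.$$

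Then the entries of $C$ are scalar products of row vectors of norm at most $c$ and column vectors of norm at most $cb$, with $c$ universal.

For the proof, use the direct sum of the Sobolev spaces $H^3$ of the cubes, with values in $\mathbb C^4$. Evaluation of a component at $x$ is a uniformly bounded functional, since $3>4/2$. Its representing vector is the row vector. The column vector is the collection of restrictions of the corresponding column of $C(\cdot,y)$.

Multiplying all row vectors by a constant and dividing all column vectors by it preserves the representation. In particular both norms can be made at most $c\sqrt b$.

**The tree formula.** We use the following algebraic identity [5,7,8,9]. Let $O_1,\dots,O_p$ be even Grassmann monomials, which may contain spectator fields. Their truncated Gaussian expectation is a sum over trees on $\{1,\dots,p\}$, and over the ways of realizing each edge as a contraction of two fields. Each term is the product of the spectator fields and

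$$\pm\prod_{\text{edges}}C\ \int d\mathsf P(s)\,\det\big(s_{i(\xi)i(\eta)}\,C(\xi,\eta)\big).\tag{A.1}$$

The determinant contains the remaining integrated fields, and $i(\xi)$ is the monomial containing $\xi$. The probability measure $\mathsf P$ is supported on positive semidefinite matrices $s$ with unit diagonal.

Such an $s$ is the Gram matrix of unit vectors. Take tensor products of these with the vectors representing $C$. Gram's inequality then bounds the determinant by the product of the norms of the representing vectors.

**Proof of (3.2).** For a single vertex, each field is either external, with weight $h$, or in the determinant, with weight $\beta$. This gives the first inequality.

For $p\ge2$, fix one external point and integrate the tree inward from its leaves. Each edge gives $\alpha$, and each vertex gives the norm of its kernel. There are $(p-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$. At a vertex with $l$ fields, the tree fields can be chosen in at most $l!/(l-d_i)!$ ways. Each of the other fields gives $h+\beta$.

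Insert $1=\beta^{-2(p-1)}\prod_i\beta^{d_i}$. The factor at each vertex is then at most

$$\sum_{d\ge1}d\binom ld\beta^d(h+\beta)^{l-d}\le(h+3\beta)^l,$$

since $d\le2^d$. As $(p-2)!/p!\le1$, the second inequality follows.

**Proof of (7.3).** For $p=0$ this is Gram's inequality. For $p\ge1$, root the tree at $O'$. It has $p$ edges, and the Cayley factor is $(p-1)!\le p!$.

The other vertices are estimated as above with $h=0$. Each of the $d$ edges at the root gives $\alpha'$ in place of $\alpha$, and each remaining field of the root gives at most $\beta'$. After extracting $(\alpha\|V\|_{3\beta}/\beta^2)^p$, the root contributes

$$\sum_{d\ge1}d\binom ld\Big(\frac{\beta\alpha'}{\alpha}\Big)^d\beta'^{\,l-d}\le\Big(\beta'+\frac{2\beta\alpha'}{\alpha}\Big)^l.$$
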